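\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\begin{document}

\title{\bf High-density expansion of a strongly magnetized electron gas beyond the random-phase approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ground-state energy of a dense electron gas occupying only the lowest Landau level is expanded in the coupling parameter $r_B$ at fixed filling factor $t<1$. The constant term, including the second-order exchange energy and all virtual Landau levels, is obtained as a convergent series of integrals. The expansion is then carried beyond the constant term. The coefficients of $r_B\ln r_B$ and $r_B^2\ln^2 r_B$ are found in closed form at every filling, and the coefficient of $r_B$ is reduced to the finite part of the unscreened third-order energy. For small filling factors the leading part of every order is determined.
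\end{abstract}

\section{INTRODUCTION}

Few exact results are available for the interacting electron gas, and those at high density constrain every approximation to its correlation energy. Without a magnetic field, the logarithmic and the constant term were derived by Gell-Mann and Brueckner \cite{GB}. The exchange part of the constant was evaluated by Onsager {\sl et al.} \cite{OMS}, and the term $r_s\ln r_s$ by DuBois \cite{DuBois} and by Carr and Maradudin \cite{CM}. Recently Imoto \cite{Imoto} organized the logarithms by Mellin transforms, and Marques {\sl et al.} \cite{MPP} found a term $r_s^2\ln^2r_s$. We borrow from these works the separation of small and large momentum transfers, the Mellin method, and the search for logarithms in the proper polarization.

Less is known in the quantum strong-field limit, where the electrons are spin polarized and fill part of the lowest Landau level. This limit is met in doped semiconductors and in the surface layers of neutron stars \cite{Lai}. Danz and Glasser \cite{DG} calculated the first-order exchange energy, and Horing {\sl et al.} \cite{HDG} the logarithmic term. The random-phase approximation (RPA) was studied further by Keldysh and Onishchenko \cite{KO} and by Skudlarski and Vignale \cite{SV}. The closest works are those of Steinberg and Ortner. In \cite{SO98} they set up the expansion through the constant term and evaluated it at small filling. In \cite{SO99} they fitted the RPA part of the constant at arbitrary filling and left out its exchange part. To our knowledge, no term beyond the constant has been calculated.

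Following \cite{SO98}, we use the parameters
\begin{equation}
r_B=\frac{1}{\pi a_Bk_F}\,,\qquad t=\frac{\epsilon_F}{\hbar\omega_c}=\frac{k_F^2l_B^2}{2}\,,
\end{equation}
where $k_F=2\pi^2l_B^2n$, $n$ is the density and $l_B$ the magnetic length. We show that for fixed $0<t<1$ the energy per electron in rydbergs has the expansion
\begin{align}
\epsilon_g={}&\frac{1}{3\pi^2r_B^2}+\frac{A(t)}{r_B}+B(t)\ln r_B+C(t)\nonumber\\
&+D(t)\,r_B\ln r_B+E(t)\,r_B+F(t)\,r_B^2\ln^2r_B+O(r_B^2\ln r_B)\,.\label{main}
\end{align}
Here $A(t)$ and $B(t)=1/(16\pi^2t)$ are known. The complete constant $C(t)$ is given in (\ref{C}). The new logarithmic coefficients are
\begin{equation}
D(t)=\frac1{\pi^2}\left[-\frac{5}{3072\,t^2}+\frac{3\,[1+2U(4t)]}{64\,t}-\frac14\right],\qquad
F(t)=-\frac{13}{4096\,\pi^2t^2}\,,\label{DF}
\end{equation}
with
\begin{equation}
U(a)=\int_0^\infty\frac{e^{-x}\,dx}{x+a}=-e^a\,{\rm Ei}(-a)\,.
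\end{equation}
The coefficient $E(t)$, Eq.~(\ref{E}), contains a finite third-order integral which we evaluate only for $t\to0$. In that limit we obtain the leading part of all orders, Eq.~(\ref{all}). As in \cite{SO98,SO99}, the results are derived by resummed perturbation theory about the uniform state. They are not rigorous bounds on the lowest eigenvalue of the Hamiltonian.

\section{HARTREE-FOCK ENERGY AND POLARIZATION FUNCTION}

We set $\hbar=m_e=k_F=1$. Then
\begin{equation}
e^2=\pi r_B,\quad \omega_c=\frac1{2t},\quad n=\frac1{4\pi^2t},\quad {\rm Ry}=\frac{\pi^2r_B^2}2,\quad
\lambda\equiv4\pi e^2n=\frac{r_B}t\,.
\end{equation}
For a wave vector $\bf Q$ with component $q$ along the field we write $x=tQ_\perp^2$. The Coulomb potential is $v=4\pi^2r_B/Q^2$, so that $v\,d^2Q_\perp/(2\pi)^2=\pi r_B\,dx/(x+tq^2)$, with an angular average understood.

All sums over transverse states follow from one formula. Let $\hat a$ and $\hat b$ be the lowering operators of the cyclotron and the guiding-center motion. A vertex is the product of displacement operators
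\[
e^{i{\bf Q}_\perp\cdot{\bf r}}=e^{\xi\hat a^\dagger-\bar\xi\hat a}\,e^{\bar\xi\hat b^\dagger-\xi\hat b},\qquad|\xi|^2=x\,.
\]
Consider a closed fermion loop with vertices $\xi_1,\dots,\xi_r$, where $\sum\xi_i=0$. We start the trace on a hole line, which lies in the lowest level. On the line between vertices $i$ and $i+1$ we insert $z_i^{\hat a^\dagger\hat a}$, so that the coefficient of $z_i^m$ selects the level $m$. Put $z_{ij}=z_i\cdots z_{j-1}$. Normal ordering of the $\hat a$ operators gives $\exp(-\frac12\sum|\xi_i|^2-\sum_{i<j}z_{ij}\bar\xi_i\xi_j)$. The $\hat b$ operators multiply to the phase $\exp\frac12\sum_{i<j}(\bar\xi_i\xi_j-\xi_i\bar\xi_j)$. Using $|\sum\xi_i|^2=0$, the trace per flux quantum becomes
\begin{equation}
T=\exp\sum_{i<j}(1-z_{ij})\,\bar\xi_i\xi_j\,.\label{loop}
\end{equation}

For two vertices $T=e^{-(1-z)x}$. The exchange interaction in the lowest level is therefore $\pi r_BU(tq^2)$, and one recovers the Hartree-Fock coefficient \cite{DG}
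\begin{equation}
A(t)=-\frac1{4\pi^2}\int_{-1}^1\!\int_{-1}^1dk\,dk'\;U\big(t(k-k')^2\big)\,.\label{A}
\end{equation}
By symmetry the Fock self-energy is diagonal in the Landau index and in $k$. It does not change the occupied states, and no anomalous diagrams arise.

We write the dielectric function at imaginary frequency $i\omega$ as $1+\lambda\chi/Q^2$, where $\chi=\chi^{(0)}+\chi^{(1)}+\dots$ is the proper polarization per electron. The free term is \cite{Horing,HDG}
\begin{equation}
\chi^{(0)}=\frac{e^{-x}}{2q}\sum_{m=0}^\infty\frac{x^m}{m!}\,
\ln\frac{\omega^2+(m/2t+q^2/2+q)^2}{\omega^2+(m/2t+q^2/2-q)^2}\,.\label{chi0}
\end{equation}
At fixed $\nu=\omega/|q|$, and with $R=1/(1+\nu^2)$, its expansion reads
\begin{equation}
\chi^{(0)}=R+\frac{q^2}{12}\,(4R^3-3R^2)+x\,(4t-R)+O(Q^4)\,.\label{chi0s}
\end{equation}
The term $4tx$ comes from virtual transitions to the level $m=1$.

The first-order term consists of a vertex correction and the Fock insertions. Let $n_k=\theta(1-|k|)$, $\delta n_k=n_{k-q/2}-n_{k+q/2}$ and $d_k=kq-i\omega$. The part in which all lines belong to the lowest level is, by (\ref{loop}),
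\begin{equation}
\frac{r_B}4\,e^{-x}\int dk\,dk'\,\delta n_k\,\delta n_{k'}\int_0^\infty\frac{e^{-x'}dx'}{x'+t(k-k')^2}
\left[\frac{J_0(2\sqrt{xx'})}{d_kd_{k'}}-\frac1{d_k^2}\right].\label{chi1}
\end{equation}
Since $|1-J_0(2\sqrt{xx'})|\le xx'$, replacing $J_0$ by 1 causes an error $O(x)$ with no logarithm. The terms involving higher levels are also $O(x)$ with no logarithm. Indeed, they vanish at $x=0$, the inter-level denominators have a gap, and the hole of an inter-level pair ranges over the whole Fermi sea, where the singularity of the exchange interaction is integrable. After symmetrization in $k$ and $k'$ we are left with
\[
\chi^{(1)}=-\frac{r_B}8\int dk\,dk'\,\delta n_k\,\delta n_{k'}\,U\big(t(k-k')^2\big)\left(\frac1{d_k}-\frac1{d_{k'}}\right)^2+r_B\,O(x)\,.
\]
The function $\delta n_k$ equals $\pm1$ on two intervals of length $|q|$ about the Fermi points. If $k$ and $k'$ lie in different intervals, the square tends to $4R^2/q^2$ and $U$ to $U(4t)$. If they lie in the same interval, the square is $(k-k')^2q^{-2}(1\mp i\nu)^{-4}$ to leading order. There $U=-\ln q^2+O(1)$, and $(k-k')^2$ integrates to $q^4/6$. Hence
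\begin{equation}
\chi^{(1)}=r_B\left[U(4t)R^2+\frac{q^2\ln q^2}{24}\,{\rm Re}\,(1+i\nu)^{-4}+O(Q^2)\right].\label{chi1s}
\end{equation}

\section{CORRELATION ENERGY}

\subsection{Small momentum transfers}

Screening has to be summed to all orders only for $Q^2\lesssim\lambda$. We call a Coulomb line soft if its momentum and frequency are of order $\lambda^{1/2}$, and hard otherwise. Hard lines can be treated as unscreened. Soft lines end on vertices built from fermion loops and hard lines. Summed over the positions of the soft legs, these vertices are the density responses to a slowly varying potential $\phi$, and we first show that they are bounded.

A slow potential causes no real transitions between Landau levels. The drift across the field enters the equations of motion with two gradients, and the motion along the field with one. To leading order, therefore, each flux tube is a one-dimensional Fermi system with occupied momenta $k_-<k<k_+$. Low-energy scattering conserves the number of electrons at each Fermi point. As a consequence the long-wavelength density response is carried by the two variables $k_\pm$ in every order of the hard interaction \cite{Haldane,MCD}. The local density is proportional to $k_+-k_-$, and the local velocity is $V=(k_++k_-)/2$. Galilean invariance along the field fixes the energy density to be $nV^2/2+{\cal E}(n)$. Thus
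\begin{equation}
\dot n+\partial_\parallel(nV)=0\,,\qquad\dot V+\partial_\parallel\left[V^2/2+{\cal E}'(n)+\phi\right]=0\,.\label{fluid}
\end{equation}
For the ideal gas these are just the Vlasov equations $\dot k_\pm+k_\pm\partial_\parallel k_\pm=-\partial_\parallel\phi$. The linear response is
\begin{equation}
\chi\to\frac1{\nu^2+u^2}\,,\qquad u^2=n\,{\cal E}''(n)\,.\label{sum}
\end{equation}
As a check, the Hartree-Fock energy (\ref{A}) gives $u^2=1-r_BU(4t)$, which reproduces the first term of (\ref{chi1s}).

Each step in the iterative solution of (\ref{fluid}) multiplies products of lower-order amplitudes by $q/(uq\mp i\omega)$, taken at a partial sum of the external arguments. These factors have modulus at most $1/u$. All soft vertices are therefore bounded and homogeneous of degree zero. For free fermions the finiteness of the symmetrized loops was shown in \cite{NM}. In the field-free gas the loops are not bounded, and the integrability of their singularities had to be assumed in \cite{MPP}.

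A region with $l$ independent soft momenta and frequencies, $I$ soft lines and $H$ hard lines now contributes
\begin{equation}
\lambda^{2l}\,(r_B/\lambda)^I\,r_B^H\,/\,{\rm Ry}\;\propto\;r_B^{\,2l+H-2}\label{count}
\end{equation}
up to logarithms. Through order $r_B$ we need only $l=0$ with $H\le3$, and $l=1$ with $H\le1$. The case $l=1$ is a ring of proper polarizations, for which (\ref{chi0s}) and (\ref{chi1s}) suffice. The next contributions are of order $r_B^2$.

We introduce a cut-off $\lambda\ll\Lambda\ll1$ and write the correlation energy as
\begin{equation}
\epsilon_c=\epsilon_<+\epsilon_2(\Lambda)+r_B\,\epsilon_3(\Lambda)+\dots\,.\label{split}
\end{equation}
Here $\epsilon_2$ and $r_B\epsilon_3$ are the Rayleigh-Schr\"odinger energies of second and third order, with any momentum shared by several Coulomb lines restricted to $Q^2>\Lambda$. The remaining part is the ring integral $(2n\,{\rm Ry})^{-1}\int d^3Q\,d\omega\,(2\pi)^{-4}f(\lambda\chi/Q^2)$ over $Q^2<\Lambda$, with $f(y)=\ln(1+y)-y$. In terms of $\rho=Q^2$,
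\begin{equation}
\epsilon_<=\frac1{4\pi^3t\lambda^2}\int_{-\infty}^\infty d\nu\int_0^\Lambda\rho\,d\rho\;\big\langle f(\lambda\chi/\rho)\big\rangle\,,\label{ring}
\end{equation}
where the brackets denote the uniform average over $0\le q^2/\rho\le1$. Powers of $\Lambda$ cancel in (\ref{split}), and we drop them.

Put $\chi=R+\delta\chi$. To the required order, (\ref{chi0s}) and (\ref{chi1s}) give
\[
\langle\delta\chi\rangle=\rho S+r_BU(4t)R^2,\qquad S=\frac{4R^3-3R^2}{24}-\frac{tR}2+2t^2 .
\]
The term of $f$ linear in $\delta\chi$ is $-\lambda^2R\,\delta\chi/[\rho(\rho+\lambda R)]$. The $\rho$ integrations are elementary and yield
\begin{equation}
\epsilon_<=\frac1{8\pi^3t}\int d\nu\,R^2\left(\ln\frac{\lambda R}\Lambda-\frac12\right)
+\frac{r_B}{4\pi^3t}\int d\nu\left[U(4t)R^3-\frac{R^2S}t\right]\ln\frac{\lambda R}\Lambda\,.\label{soft}
\end{equation}
The frequency integrals follow from $\int R^jd\nu=\sqrt\pi\,\Gamma(j-\frac12)/\Gamma(j)$ and its derivative in $j$:
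\begin{equation}
\begin{array}{c|cccc}
j&2&3&4&5\\\hline
\pi^{-1}\int R^j\,d\nu&1/2&3/8&5/16&35/128\\
\int R^j\ln(4R)\,d\nu\big/\int R^j\,d\nu&1&7/6&37/30&533/420
\end{array}\label{table}
\end{equation}
In particular, the first term of (\ref{soft}) is $B(t)\,[\ln(\lambda/4\Lambda)+\frac12]$.

\subsection{The constant term}

In second order two electrons with momenta $k$ and $k+q-p$ are excited to momenta $k+q$ and $k-p$ in the levels $m$ and $m'$. With $N=m+m'$, the excitation energy is $qp+N/2t$. The direct diagram transfers the longitudinal momentum $q$ twice, and the exchange diagram transfers $q$ and $p$. We abbreviate $a=tq^2$ and $b=tp^2$.

For the exchange diagram we apply (\ref{loop}) to the vertices $\xi,\xi',-\xi,-\xi'$, with variables $z,0,z'$ on the lines between them. After the angular average,
\begin{equation}
T=\exp\left[-x-x'-\xi\bar\xi'-(z+z'-1)\,\bar\xi\xi'\right]\;\to\;e^{-x-x'}\sum_{j=0}^\infty\frac{[(z+z'-1)\,xx']^j}{(j!)^2}\,.\label{Tex}
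\end{equation}
Writing $(x+a)^{-1}=\int_0^\infty e^{-s(x+a)}ds$, and likewise for $(x'+b)^{-1}$, we can sum the series:
\[
\int_0^\infty\!\!\int_0^\infty\frac{T\,dx\,dx'}{(x+a)(x'+b)}=\int_0^\infty\!\!\int_0^\infty\frac{e^{-as-bs'}\,ds\,ds'}{2+s+s'+ss'-z-z'}\,.
\]
The direct diagram gives $\int dx\,e^{-(2-z-z')x}/(x+a)^2$, which is the same expression with $b=a$ and without the term $ss'$. The coefficients of $z^mz'^{m'}$ are thus $\binom NmX_N$ and $\binom NmY_N$, where
\begin{equation}
X_N(a,b)=\int_0^\infty\!\!\int_0^\infty\frac{e^{-as-bs'}\,ds\,ds'}{(2+s+s'+ss')^{N+1}}\,,\qquad
Y_N(a)=\int_0^\infty\frac{s\,e^{-as}\,ds}{(2+s)^{N+1}}\,.\label{XY}
\end{equation}

Only the Pauli factor $n_k\,n_{k+q-p}\,(1-\delta_{m0}n_{k+q})(1-\delta_{m'0}n_{k-p})$ depends on $k$. The $k$ integral of a product of occupation numbers is $(2-d)_+=\max(2-d,0)$, where $d$ is the largest distance between their arguments. Summing over $m$ with the binomial weights, we obtain
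\begin{equation}
W_N=2^N(2-|p-q|)_+-2\big(2-\max\{|q|,|p|,|p-q|\}\big)_++\delta_{N0}\,(2-|q|-|p|)_+\ge0\,.\label{W}
\end{equation}
Both diagrams carry the prefactor $\frac12\pi(2\pi)^{-3}(\pi r_B)^2/{\rm Ry}=1/8\pi^2$. Before the cut-off is imposed,
\begin{equation}
\epsilon_2=\frac1{8\pi^2}\sum_{N=0}^\infty\int_{-\infty}^\infty\!\int_{-\infty}^\infty dq\,dp\;W_N\,\frac{X_N(tq^2,tp^2)-Y_N(tq^2)}{qp+N/2t}\,.\label{e2}
\end{equation}

The weights $W_0$ and $W_1$ vanish for $qp<0$. For $N\ge2$ the denominators are positive, because $qp\ge-(p-q)^2/4\ge-1$ wherever $W_N\neq0$. Dropping $ss'$ and the exponentials in (\ref{XY}) shows that $2^NX_N$ and $2^NY_N$ are at most $2/N(N-1)$. The $N$th term is therefore $O(t^{1/2}N^{-5/2})$, and the series converges. The only divergence comes from the pole of $Y_0(a)=1/a-2U(2a)$.

To treat this pole, and for later use, we calculate the moments of $W_0$. With $y=q/2$ and $y'=p/2$ positive, (\ref{W}) gives
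\[
\partial_y\partial_{y'}W_0=2\left[\delta(y+y'-1)-\delta(|y-y'|-1)+2\,\delta(y-y')\,\theta(y-1)\right].
\]
For $\alpha,\beta>-1$ and $\alpha+\beta<-1$, two integrations by parts reduce the moments to Euler beta integrals along these lines. The reflection formula for $\Gamma$ combines them into
\begin{align}
M(\alpha,\beta)&=\int_0^\infty\!\!\int_0^\infty\frac{dq\,dp}{qp}\,W_0\,y^\alpha y'^\beta\nonumber\\
&=\frac4{\alpha\beta(1+\alpha+\beta)}\left[\frac{\Gamma(1+\alpha)\,\Gamma(1+\beta)}{\Gamma(1+\alpha+\beta)\left(1-\tan\frac{\pi\alpha}2\tan\frac{\pi\beta}2\right)}-1\right].\label{M}
\end{align}
By analytic continuation this holds for $\alpha,\beta>-2$ and $\alpha+\beta<1$.

Let $J(q)=\int_0^\infty dp\,W_0/qp$, which equals $q/2+O(q^3)$ at small $q$. From $M(-2+\eta,0)=2/\eta+1+O(\eta)$ we read off $\int_\delta^\infty J\,dq/q^2=\frac14+\frac12\ln(2/\delta)$ for $\delta\to0$. The cut-off replaces the pole $1/tq^2$ by $1/[t\max(q^2,\Lambda)]$, so its contribution to (\ref{e2}) is
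\[
-\frac1{4\pi^2t}\int_0^\infty\frac{J(q)\,dq}{\max(q^2,\Lambda)}=-B(t)\left[2+\ln\frac4\Lambda\right].
\]
On adding the first term of (\ref{soft}) the cut-off disappears, and we arrive at
\begin{equation}
C(t)=-\frac{\ln(16t)+\frac32}{16\pi^2t}+\frac1{8\pi^2}\sum_{N=0}^\infty\int_{-\infty}^\infty\!\int_{-\infty}^\infty dq\,dp\;W_N\,\frac{X_N(tq^2,tp^2)-\tilde Y_N(tq^2)}{qp+N/2t}\,.\label{C}
\end{equation}
Here $\tilde Y_0(a)=-2U(2a)$ and $\tilde Y_N=Y_N$ for $N\ge1$. The terms with $X_N$ form the exchange part $C^{ex}(t)$ omitted in \cite{SO99}, and the rest is $C^{RPA}(t)$. Every term of $C^{ex}$ has a nonnegative integrand. Hence at every filling the RPA energy lies below (\ref{main}) by a strictly positive amount as $r_B\to0$.

\subsection{The terms linear in $r_B$}

The third-order diagrams with a repeated momentum are the ring of three bubbles and the ring with one insertion $\chi^{(1)}$. We check directly that the others converge in spite of the flat Fermi surface. Each has two energy denominators, and $1/\Delta\Delta'\le\frac12(\Delta^{-2}+\Delta'^{-2})$. The integral of $W_0/(qp)^2$ converges, because $W_0=(q-|p-2|)_+$ for $0<q<2$, and symmetrically in $p$. It still converges with the logarithms of longitudinal transfers that the transverse integrations produce. A stronger transverse singularity occurs only for two triangles joined by three lines, when all three momenta are small. There the triangles, summed over both orientations, are bounded by the argument following (\ref{sum}). The integral then behaves as $\int d^8Q/Q^6$ and converges as well.

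The logarithm of order $r_B$ is therefore entirely contained in the second term of (\ref{soft}). Using (\ref{table}) we find
\[
\int R^2S\,d\nu=\pi\left(\frac5{768}-\frac{3t}{16}+t^2\right),\qquad
\int R^2S\,\ln(4R)\,d\nu=\pi\left(\frac{89}{9216}-\frac{7t}{32}+t^2\right).
\]
The coefficient of $r_B\ln r_B$ is
\[
D(t)=\frac1{4\pi^3t}\left[\frac{3\pi}8\,U(4t)-\frac\pi t\left(\frac5{768}-\frac{3t}{16}+t^2\right)\right],
\]
which is the first formula in (\ref{DF}). The part containing $U$ is due to exchange and can reverse the sign of the RPA result. At $t=1/4$, for example, the ring part of $\pi^2D$ is $-0.089$ and the exchange part is $+0.224$.

The nonlogarithmic terms give
\begin{align}
E(t)={}&-D(t)\ln(4t)+\frac1{\pi^2}\left[-\frac{89}{36864\,t^2}+\frac{7\,[1+2U(4t)]}{128\,t}-\frac14\right]\nonumber\\
&+\lim_{\Lambda\to0}\left[\epsilon_3(\Lambda)-\frac1{32\pi^2t^2\Lambda}-D(t)\ln\Lambda\right].\label{E}
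\end{align}
The two subtractions remove the divergences of the two rings, so the limit exists. It involves no screening. We have not evaluated it at general $t$.

\subsection{The squared logarithm}

By (\ref{count}), at most two soft momenta occur at order $r_B^2$. Since the soft vertices are bounded, a squared logarithm requires two nested ranges $\lambda\ll\rho\ll\rho'\ll1$. The smaller momentum circulates in the ring (\ref{ring}). The larger one belongs to $\chi$, where it produces the factor $L=\ln(1/\rho)$. This ordering counts every region once. Expanding $f$ for $\rho\gg\lambda$, we obtain
\begin{equation}
\delta\epsilon=\frac1{4\pi^3t}\int_0^{\ln(1/\lambda)}dL\int d\nu\left\langle-R\,\delta\chi+\frac\lambda\rho\,R^2\,\delta\chi\right\rangle.\label{dl}
\end{equation}
At order $r_B^2$ the first term selects the part of $\delta\chi$ proportional to $r_B^2L$. The second selects the part proportional to $r_B\rho L$. The same two mechanisms operate without a field \cite{MPP}.

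The first part follows from (\ref{sum}). For a ring momentum $\rho$, all fluctuations with $\rho'\gg\rho$ act as hard lines. According to the preceding calculation they contribute
\[
\delta{\cal E}=-n\,B(t)\,L\;{\rm Ry}
\]
to the energy density. At fixed magnetic field $t\propto n^2$, so that $\delta{\cal E}\propto1/n$ to logarithmic accuracy. Therefore
\[
\delta u^2=\frac{2\,\delta{\cal E}}n=-\frac{r_B^2L}{16t}\,,\qquad\delta\chi=-R^2\,\delta u^2=\frac{r_B^2L}{16t}\,R^2 .
\]
With $\int R^3d\nu=3\pi/8$, the contribution to (\ref{dl}) is $-3r_B^2\ln^2\lambda/(1024\pi^2t^2)$.

The second part is displayed in (\ref{chi1s}). Its angular average is
\[
\langle\delta\chi\rangle=-\frac{r_B\,\rho L}{48}\,{\rm Re}\,(1+i\nu)^{-4} .
\]
The residue at $\nu=-i$ gives $\int R^2(1+i\nu)^{-4}d\nu=3\pi/32$, and the contribution to (\ref{dl}) is $-r_B^2\ln^2\lambda/(4096\pi^2t^2)$. The sum of the two contributions is the second formula in (\ref{DF}).

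\section{SMALL FILLING FACTORS}

As $t\to0$ the terms $N\ge1$ of (\ref{C}) are $O(t^{1/2})$. Let $\gamma$ be Euler's constant. For small arguments $U(a)\simeq-\gamma-\ln a$. In (\ref{Tex}) at $z=z'=0$, the term $j=0$ gives $U(a)U(b)$, and the others tend to $\sum_{j\ge1}(-1)^j/j^2$. Thus $X_0\simeq U(a)U(b)-\pi^2/12$. These forms fail only for $q\gtrsim t^{-1/2}$, a region of weight $O(t^{1/2})$. The remaining integrals are derivatives of (\ref{M}) at the origin:
\[
M=\frac{\pi^2}3\,,\qquad\partial_\alpha M=4\zeta(3)-\frac{\pi^2}3\,,\qquad
\partial_\alpha\partial_\beta M=\frac{13\pi^4}{180}-2\,\partial_\alpha M\,.
\]
With $\ell=\gamma+\ln4t$ we find
\begin{align}
C^{RPA}&=-\frac{\ln(16t)+\frac32}{16\pi^2t}-\frac{\ell+\ln2}6+\frac13-\frac{4\zeta(3)}{\pi^2}+O(t^{1/2})\,,\label{Cr}\\
C^{ex}&=\frac{\ell^2}{12}+\left(\frac{4\zeta(3)}{\pi^2}-\frac13\right)(\ell-2)+\frac{47\pi^2}{720}+O(t^{1/2})\,.\label{Cx}
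\end{align}
Equation (\ref{Cr}) reproduces the first four terms of the formula for $C^{RPA}$ in \cite{SO99}.

Equation (\ref{Cx}) differs from Eq.~(25) of the preprint of \cite{SO98}, which begins with $\frac16\ln^2t$. That expression is recovered exactly from (\ref{M}) if our lowest-level kernel $e^{-x-x'}J_0(2\sqrt{xx'})$ is replaced by $2e^{-2x-2x'}$. The latter results when the gauge phases of the four Green's functions are omitted. The phases are needed, since at $x=0$ the kernel must reduce to the form factor $e^{-x'}$ of the Fock term. We have not seen the erratum to \cite{SO98}, which may already contain this correction.

Small filling also gives access to all higher orders. Each closed loop carries the Landau degeneracy, proportional to $1/t$. For $t\to0$ at fixed $\lambda$ the rings therefore dominate, and all other diagrams are smaller by a factor $t$ up to logarithms. In the rings we keep only $m=0$ in (\ref{chi0}) and set $e^{-x}=1$. For $q>0$ we then use bipolar coordinates $\tau,\varphi$ in the plane $(q/2,\nu)$, with foci $(\pm1,0)$. With $w=\coth\tau$ they satisfy
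\[
\chi^{(0)}=\frac\tau q\,,\qquad\frac2q=w-\sqrt{w^2-1}\,\cos\varphi\,,\qquad dq\,d\nu=\frac{q^2}2\,dw\,d\varphi\,.
\]
We insert the representation
\[
f(y)=\int\frac{d\sigma}{2\pi i}\,\frac{\pi\,y^\sigma}{\sigma\sin\pi\sigma}\,,\qquad1<{\rm Re}\,\sigma<2\,,
\]
into the full ring integral. The integral over $Q_\perp^2$ gives $q^{2-2\sigma}/(\sigma-1)$, and the integral over $\varphi$ is Laplace's integral for the Legendre function $P_\mu$. For $\frac54<{\rm Re}\,\sigma<2$ we obtain
\begin{equation}
\lim_{t\to0}t\,\epsilon_c=\int\frac{d\sigma}{2\pi i}\,\frac{2^{4-3\sigma}\lambda^{\sigma-2}\,I(\sigma)}{\pi\sigma(\sigma-1)\sin\pi\sigma}\,,\qquad
I(\sigma)=\int_1^\infty({\rm arcoth}\,w)^\sigma P_{3\sigma-5}(w)\,dw\,.\label{MB}
\end{equation}

To the right of this strip, the singularities of $I$ come from the terms $g_j(\sigma)\,w^{2(\sigma-j)-1}$, $j=2,3,\dots$, in the expansion of its integrand at large $w$. Near $\sigma=j$,
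\[
I(\sigma)=-\frac{g_j(\sigma)}{2(\sigma-j)}+K_j+O(\sigma-j)\,,
\]
where $K_j$ is the constant term of $\int_1^w({\rm arcoth}\,w')^jP_{3j-5}(w')\,dw'$ as $w\to\infty$. Shifting the contour across the double poles gives the asymptotic series
\begin{equation}
\lim_{t\to0}t\,\epsilon_c\sim\sum_{j=2}^\infty\frac{(-1)^j\,\lambda^{j-2}}{\pi^2\,8^{j-1}j(j-1)}
\left[g_j(j)\left(\ln\frac\lambda8-\frac1j-\frac1{j-1}\right)+g_j'(j)-2K_j\right].\label{all}
\end{equation}
The number $g_j(j)$ is rational. It is the coefficient of $1/w$ in $({\rm arcoth}\,w)^jP_{3j-5}(w)$, and equals $1$, $5/8$ and $101/80$ for $j=2,3,4$.

For the first two terms we have, with $\mu=3\sigma-5$,
\[
g_2(\sigma)=\frac{2^\mu\,\Gamma(\mu+\frac12)}{\sqrt\pi\,\Gamma(\mu+1)}\,,\qquad
g_3(\sigma)=g_2(\sigma)\left[\frac\sigma3-\frac{\mu(\mu-1)}{2(2\mu-1)}\right].
\]
Hence $g_2'(2)=3-3\ln2$ and $g_3'(3)=\frac58\left(\frac{47}{60}-3\ln2\right)$. Integration by parts with $d\tau/dw=-1/(w^2-1)$ gives $K_2=\frac32-\ln2$ and
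\begin{align*}
\int_1^w\tau^3P_4\,dw'={}&(w^2-1)\left[\frac{w(7w^2-3)}8\,\tau^3+\frac{3(7w^2+1)}{32}\,\tau^2+\frac{7w}{16}\,\tau+\frac7{32}\right]\\
&+\frac58\left[w\tau+\frac12\ln\frac{w^2-1}4\right],
\end{align*}
so that $K_3=-\frac{37}{96}-\frac58\ln2$. The series (\ref{all}) therefore begins with
\begin{equation}
\frac1{16\pi^2}\left[\ln\frac\lambda{16}-\frac32-\frac{5\lambda}{192}\left(\ln\frac\lambda{16}+\frac{71}{60}\right)+\frac{101\,\lambda^2}{30720}\ln\lambda+O(\lambda^2)\right].\label{first}
\end{equation}
This confirms, without a cut-off, the leading parts of $B$, $C$ and $D$. It also yields
\begin{equation}
E(t)=\frac5{3072\,\pi^2t^2}\left[\ln(16t)-\frac{71}{60}\right]+O\!\left(\frac{\ln^2t}t\right).
\end{equation}

Equation (\ref{first}) shows that the true expansion parameter at small filling is $r_B/t$. When it is not small, (\ref{MB}) should be used instead of (\ref{main}). At small $t$ the coefficient of $r_B^2\ln r_B$ also exceeds $F(t)$ by a factor of order $1/t$, so the squared logarithm dominates its order only at very high density. Finally, the uniform state is unstable to a density wave \cite{CeMe,Yak}. The energy scale of this instability is smaller than any power of $r_B$, and it is not expected to affect any term of (\ref{main}).

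\end{document}
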